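# Distributed diameter computation in minor-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for every fixed $h$, the diameter and all eccentricities of an edge-weighted $K_h$-minor-free network of hop diameter $D$ can be $(1+\varepsilon)$-approximated in
$$\widetilde O_h\big(D\cdot\varepsilon^{-2h-O(1)}\big)$$
rounds of the CONGEST model. The dependence on $D$ is optimal and improves on the bound of [Li, Parter; STOC 2019], which applies only to planar networks. For unweighted networks we obtain an exact algorithm with round complexity $\widetilde O_h(D^{2h+O(1)})$. We prove that both exponents must grow linearly with $h$, whereas on networks of bounded Euler genus they can be replaced by an absolute constant.

The main ingredients are a bound on the number of approximate distance profiles, obtained by cutting the graph along shortest paths (for bounded genus, as in [Kluk, Pilipczuk, Pilipczuk, Stamoulis; ICALP 2025]), and a sampling procedure that replaces the computation of separators.

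## 1 Introduction

In the CONGEST model, the vertices of a connected graph $G$ are processors. In each round, each of them may send $O(\log n)$ bits along every incident edge. Global problems need $\Omega(D)$ rounds, where $D$ is the *hop diameter*, that is, the diameter of $G$ with edge lengths ignored. The diameter of an unweighted network can be computed in $O(n)$ rounds [HW12]. Frischknecht, Holzer, and Wattenhofer [FHW12] showed that $\Omega(n/\log n)$ rounds are necessary even for constant $D$, and a near-linear lower bound also holds in sparse networks [ACK16].

Li and Parter [LP19] showed that planar networks are much easier. They compute the unweighted diameter in $\widetilde O(D^5)$ rounds and a $(1+\varepsilon)$-approximation of the weighted diameter in $\widetilde O(D^3)+D^2\operatorname{poly}(\log n/\varepsilon)$ rounds. (The notation $\widetilde O_h$ hides a factor depending on $h$ and a power of $\log n$ whose exponent is an absolute constant.) The combinatorial bound behind their exact algorithm was recently made tight [FMW26], and there has been further progress on single-source problems in planar networks [LTY26, Sen26]. All these results are specific to the planar setting.

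For several other problems, the natural range of fast algorithms has turned out to be all minor-free networks. Minimum spanning trees, minimum cuts, and approximate single-source shortest paths can be computed there in $\widetilde O_h(D)$ rounds [GH21, GZ22, RGHZL22]. For the diameter, the last of these results gives only an approximation factor of $2+\varepsilon$. To the best of our knowledge, both parts of the following question have remained open.

**Question 1.1.** Can the diameter of a $K_h$-minor-free network be $(1+\varepsilon)$-approximated in $\widetilde O_{h,\varepsilon}(D)$ rounds? In the unweighted case, can it be computed exactly in a number of rounds polynomial in $D$ and $\log n$?

**Minor-free networks.** We answer both parts in the affirmative. Edge lengths are positive integers bounded by $W=n^{O(1)}$, and all algorithms are randomized and succeed with high probability. For a vertex $u$, let $d_1(u)\le\dots\le d_{n-1}(u)$ be its distances to the other vertices. This sequence determines the eccentricity and the closeness centrality of $u$. One further aggregation then gives the diameter, the radius, or the Wiener index.

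**Theorem 1.2.** *For every $h\ge5$ there is a CONGEST algorithm that, given a weighted $K_h$-minor-free network and $\varepsilon\in(0,1]$, runs in $\widetilde O_h(D\cdot\varepsilon^{-2h-O(1)})$ rounds, after which every vertex $u$ knows numbers $\hat d_i(u)$ with*
$$d_i(u)\le\hat d_i(u)\le(1+\varepsilon)\,d_i(u)\qquad\text{for all }i\in[n-1].$$
*In an unweighted network, all $d_i(u)$ can be computed exactly in $\widetilde O_h(D^{2h+O(1)})$ rounds.*

The algorithm needs no embedding or decomposition of the network. Its sequential simulation extends the near-linear-time approximation schemes for planar diameter [WY16, CS19] to all minor-free graphs.

**Corollary 1.3.** *All eccentricities and the Wiener index of a weighted $K_h$-minor-free graph can be $(1+\varepsilon)$-approximated in time $\widetilde O_h(n\cdot\varepsilon^{-2h-O(1)})$.*

The exponents in Theorem 1.2 cannot be made independent of $h$.

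**Theorem 1.4.** *For every $h\ge5$, computing the diameter of unweighted $K_h$-minor-free networks requires $\Omega_h(D^{h-4}/\log D)$ rounds. Computing a $(1+\varepsilon)$-approximation in weighted $K_h$-minor-free networks requires $\Omega_h(\varepsilon^{-(h-4)}/\log\frac1\varepsilon)$ rounds, even when $D=O(1)$.*

On surfaces, the situation is different.

**Theorem 1.5.** *On networks of Euler genus at most $g$, the two tasks of Theorem 1.2 can be solved in $\widetilde O_g(D\cdot\varepsilon^{-O(1)})$ and $\widetilde O_g(D^{O(1)})$ rounds, respectively, with exponents independent of $g$.*

**Distance profiles.** The *distance profile* of a vertex is the vector of its distances to a set of terminals. Grouping vertices by profile goes back to [LP19] and was extended to minor-free graphs in [LW24]. Kluk, Pilipczuk, Pilipczuk, and Stamoulis [KPPS25] count profiles on surfaces. They observe that a profile changes monotonically along a shortest path to the terminals, so such a path can be summarized by a few *anchors*. They cut the graph along a few shortest paths, show that the distances to the anchors determine the profile, and apply a VC-dimension bound only after cutting.

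For bounded genus, we use this cutting method in an approximate, weighted form; our argument for minor-free graphs resembles it. Fix a scale $R>0$ and an integer $q\ge1$, and put
$$\lambda=R/q,\qquad \operatorname{dist}^R(u,v)=\min\{\operatorname{dist}(u,v),R\}.$$
Note that $\operatorname{dist}^R$ is a metric. For $X\subseteq V(G)$, call a set $Y\subseteq V(G)$ *$X$-diverse* if for all distinct $v,v'\in Y$ there is $x\in X$ with $|\operatorname{dist}^R(v,x)-\operatorname{dist}^R(v',x)|>3\lambda$.

**Theorem 1.6.** *Let $G$ be a connected weighted graph, let $|X|=k\ge1$, and let $Y$ be $X$-diverse.*

1. *If $G$ is $K_h$-minor-free, then $|Y|=O_h(k^2q^{2h-2})$.*
2. *If $G$ has Euler genus at most $g$, where $g\ge1$, then $|Y|=O((gkq^2)^4)$.*

In both bounds the exponent of $k$ is an absolute constant. For exact profiles in unweighted graphs, bounds linear in $k$ are known [JR24, BBFQR25], and our proof of the first item borrows the guarding-set argument from these works.

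Theorem 1.6 limits how much must be communicated across a separator. The remaining difficulty is to find separators. Minor-free graphs have separators consisting of few shortest paths [AG06], but their construction uses the Graph Minor Structure Theorem. We never compute them. Instead, we repeatedly sample two vertices and delete a neighborhood of a short path between them. The path separators appear only in the analysis, which shows that after few samples most pairs are far apart. Such pairs are then separated by a random cut in the style of Bourgain [Bou85].

**Discussion.** Theorems 1.2 and 1.4 determine the exponents only up to a factor of about two, and we do not close this gap. For the exact diameter of planar networks, our exponent is worse than that of [LP19].

**Organization.** Section 3 proves Theorem 1.6. Section 4 constructs a random hierarchy of clusters, which Section 5 uses to prove Theorems 1.2 and 1.5 and Corollary 1.3. Theorem 1.4 is proved in Section 6.

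## 2 Preliminaries

**Basic graph notation.** Graphs are undirected, and distances take edge lengths into account. We write $[p]=\{1,\dots,p\}$, and logarithms are binary.

The *position* of a vertex on a path $P$ is its distance along $P$ from the first vertex. For $\mu>0$, the *$\mu$-segments* of $P$ are the nonempty subpaths formed by the vertices with positions in $[t\mu,(t+1)\mu)$, for $t=0,1,\dots$. The first vertex of a segment is its *head*. The following is immediate from the triangle inequality.

**Observation 2.1.** *Let $P$ be a shortest path in a graph $H$, let $z\in V(H)$, and let $p\in\mathbb N$. At most $2p+1$ of the $\mu$-segments of $P$ are within distance $p\mu$ of $z$ in $H$.*

**Set systems.** By the Sauer–Shelah lemma, a family of subsets of an $N$-element set that shatters no set of size $h$ has at most $(N+1)^{h-1}$ members.

**Cutting along shortest paths.** We use two known results.

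**Theorem 2.2** ([AG06]). *For every $h\ge5$ there is $\kappa=\kappa(h)$ with the following property. For every connected weighted $K_h$-minor-free graph $H$ and every $X\subseteq V(H)$, there are families of paths $\mathcal P_1,\mathcal P_2,\dots$, with at most $\kappa$ paths in total, such that:*

- *each $P\in\mathcal P_i$ is a shortest path in its* host*, the graph obtained from $H$ by deleting the vertices of all paths in $\mathcal P_1,\dots,\mathcal P_{i-1}$; and*
- *after deleting the vertices of all the paths, every component contains at most $|X|/2$ vertices of $X$.*

The theorem is usually stated for $X=V(H)$. The general case follows by attaching many pendant vertices to each vertex of $X$.

**Lemma 2.3** (standard; see [Epp03, KPPS25]). *Let $G$ be a connected weighted graph of Euler genus at most $g$. There are a set $Z\subseteq V(G)$, a connected planar graph $G^\circ$, and a surjective homomorphism $\pi\colon G^\circ\to G$ preserving edge lengths, such that:*

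- *every vertex outside $Z$ has exactly one preimage;*
- *$\pi^{-1}(Z)$ is covered by $O(g)$ paths, each mapped isomorphically onto a shortest path of $G$; and*
- *every path of $G$ that starts outside $Z$ and has no internal vertex in $Z$ is the image of a path of $G^\circ$.*

To obtain $G^\circ$, take a tree–cotree decomposition whose tree is a shortest-path tree. Cut the surface along the at most $g$ leftover edges and the tree paths from their endpoints to the root. The result is a disk. The copies of the leftover edges split its boundary into at most $2g$ arcs, each of which first ascends and then descends in the tree. If $G$ is planar, take $G^\circ=G$ and $Z=\emptyset$.

**Algorithmic tools.** Let $F\subseteq E(G)$, where every vertex knows which of its edges belong to $F$. A *call* is one of the following operations on $O(\log n)$-bit values.

- (a) Every vertex learns the sum, minimum, or maximum of the values in its component of $(V(G),F)$.
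- (b) If $F$ is a rooted forest, every vertex learns the sum of the values of its ancestors, or of its descendants.
- (c) Given $S\subseteq V(G)$ and $\eta\in(0,1]$, we compute a forest in $F$ rooted at $S$. Every vertex $v$ learns its parent and its weighted depth $\operatorname{est}(v)$, where $\operatorname{dist}_F(S,v)\le\operatorname{est}(v)\le(1+\eta)\operatorname{dist}_F(S,v)$. Unreachable vertices get $\operatorname{est}(v)=\infty$.

**Theorem 2.4** ([GH21, GZ22, RGHZL22]). *In a $K_h$-minor-free network, calls* (a) *and* (b) *take $\widetilde O_h(D)$ rounds, and call* (c) *takes $\widetilde O_h(D\eta^{-O(1)})$ rounds, with high probability.*

Call (c) is the set-source shortest-path algorithm of [RGHZL22], run with length $3nW$ on the edges outside $F$. A single call serves any number of vertex-disjoint connected subgraphs at once. In each of them, (a) can broadcast a value or select a uniformly random vertex (by random ranks), and (b) can mark the path from a given vertex to its root. We make polynomially many calls, so we assume that all of them succeed.

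## 3 Distance profiles in minor-free graphs

In this section we prove Theorem 1.6. We first bound the size of a diverse set whose profiles are determined by distances to anchors. We then find the anchors by cutting along shortest paths.

### 3.1 Anchors

The following lemma is known [CEV07, LW24, KZ25]. We include the short proof.

**Lemma 3.1.** *Let $H$ be a connected weighted $K_h$-minor-free graph. The sets $\{(a,\rho)\in V(H)\times\mathbb R:\operatorname{dist}_H(v,a)\le\rho\}$, for $v\in V(H)$, shatter no set of size $h$.*

*Proof.* Suppose that $(a_1,\rho_1),\dots,(a_h,\rho_h)$ are shattered, and put $f_i(v)=\operatorname{dist}_H(v,a_i)-\rho_i$. If $z$ lies on a shortest path from $v$ to $a_i$, then the triangle inequality gives the monotonicity property
$$f_j(v)-f_i(v)\le f_j(z)-f_i(z)\qquad\text{for all }j.\tag{1}$$
Let $V_i$ consist of the vertices $v$ for which $i$ is the least index minimizing $f_i(v)$. Shattering implies $V_i\neq\emptyset$. By (1), $V_i$ is connected and contains $a_i$.

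For $i\ne i'$, take $v$ such that $f_j(v)\le0$ exactly for $j\in\{i,i'\}$. If a vertex of $V_j$ lies on a shortest path from $v$ to $a_i$, then (1) gives $f_j(v)\le f_i(v)\le0$, so $j\in\{i,i'\}$. The same holds for a shortest path from $v$ to $a_{i'}$. Hence $V_i\cup V_{i'}$ contains a walk from $a_i$ to $a_{i'}$, and the two sets are adjacent. Thus $V_1,\dots,V_h$ form a model of $K_h$, a contradiction. ∎

**Lemma 3.2.** *Let $Y$ be $X$-diverse in $G$. Let $H$ be a connected weighted $K_h$-minor-free graph, let $Q\subseteq V(H)$, and let $v\mapsto v^\circ$ map $Y$ to $V(H)$. Suppose there are numbers $c(a,x)\ge0$ such that for all $v\in Y$ and $x\in X$,*
$$\operatorname{dist}^R(v,x)\le\min\Big\{R,\ \min_{a\in Q}\big(\operatorname{dist}_H(v^\circ,a)+c(a,x)\big)\Big\}\le\operatorname{dist}^R(v,x)+2\lambda.\tag{2}$$
*Then $|Y|\le(|Q|(q+1)+1)^{h-1}$.*

*Proof.* Assign to $v\in Y$ the set $\{(a,i)\in Q\times\{0,\dots,q\}:\operatorname{dist}_H(v^\circ,a)\le i\lambda\}$. If two vertices receive the same set, then their distances to each anchor $a\in Q$, truncated at $R$, differ by at most $\lambda$. The middle terms of (2) then differ by at most $\lambda$, so their values of $\operatorname{dist}^R(\cdot,x)$ differ by at most $3\lambda$ for every $x\in X$. Hence the assignment is injective on $Y$. Now apply Lemma 3.1 and the Sauer–Shelah lemma. ∎

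### 3.2 Blocks

Let $H$ be connected and $K_h$-minor-free, let $\emptyset\ne X\subseteq V(H)$, and let $\Lambda>0$. Apply Theorem 2.2 to $H$ and $X$, and recurse on every remaining component that contains a vertex of $X$. The $\Lambda$-segments of all paths obtained in this way are the *blocks* of $(H,X,\Lambda)$. Each block inherits the host of its path. A vertex *sees* a block if it belongs to the host and is within distance $\Lambda$ of the block in the host. This is the standard construction behind approximate distance labels [Tho04, AG06].

**Lemma 3.3.** *Let $\beta=\kappa(1+\log|X|)$.*

1. *The hosts containing a given vertex are linearly ordered by inclusion and belong to at most $\beta$ paths. In particular, every vertex sees at most $3\beta$ blocks.*
2. *Every path of length at most $\Lambda$ in $H$ with an endpoint in $X$ meets a block seen by both its endpoints.*

*Proof.* The subgraphs in the recursion that contain a given vertex form a chain. The number of vertices of $X$ at least halves at each step, so the chain has at most $1+\log|X|$ members. The hosts arising in one member are nested and contain the next member. Together with Observation 2.1, this proves the first item.

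For the second item, consider the last subgraph in the recursion that contains the whole path. The path meets one of the families $\mathcal P_i$ chosen there, since otherwise it would lie in a component on which we recurse. For the least such $i$, the path is contained in the host of $\mathcal P_i$. Both endpoints therefore see any block of $\mathcal P_i$ that the path meets. ∎

### 3.3 Proof of Theorem 1.6

*Minor-free graphs.* Consider the blocks of $(G,X,R)$, and call a block *active* if a vertex of $X$ sees it. There are at most $3\beta k$ active blocks. By Lemma 3.3, a vertex that sees no active block is farther than $R$ from all of $X$, so $Y$ contains at most one such vertex. Assign every other $v\in Y$ to an active block that it sees and whose host is inclusion-wise minimal among such blocks.

Fix an active block $B$ with head $z$, and let $Y_B$ be the set of vertices assigned to it. Let $\mathcal B$ consist of the blocks whose host contains $z$ and which are within distance $3R$ of $z$ in that host. Observation 2.1 gives $|\mathcal B|\le7\beta$.

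Every active block $B'$ seen by a vertex $v\in Y_B$ belongs to $\mathcal B$. Indeed, the host of $B'$ contains the host of $B$. In it, we can walk from $z$ along $B$, then to $v$, and then to $B'$, and each of the three parts has length at most $R$.

Let $Q$ be the set of heads of the $\lambda$-segments of the blocks in $\mathcal B$, so that $|Q|\le7\beta q$. We verify (2) for $Y_B$ with $H=G$, $v^\circ=v$, and $c(a,x)=\operatorname{dist}(a,x)$. The left inequality is the triangle inequality, and the right one is trivial when $\operatorname{dist}(v,x)>R$. Otherwise, a shortest path from $v$ to $x$ meets a block seen by both $v$ and $x$. This block is active, so it lies in $\mathcal B$. The path thus passes within distance $\lambda$ of $Q$, which gives the right inequality.

By Lemma 3.2 and the estimate $\beta^h=O_h(k)$,
$$|Y|\le1+3\beta k\cdot\big(7\beta q(q+1)+1\big)^{h-1}=O_h(k^2q^{2h-2}).$$

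*Graphs of bounded Euler genus.* Apply Lemma 2.3 and divide the $O(g)$ paths covering $\pi^{-1}(Z)$ into $\lambda$-segments. Let $Q$ consist of the preimages of the vertices of $X\setminus Z$ and the heads of those segments whose image is within distance $R$ of $X$. By Observation 2.1, $|Q|=O(gkq)$.

We verify (2) with $H=G^\circ$, with $v^\circ$ any preimage of $v$, and with $c(a,x)=\operatorname{dist}(\pi(a),x)$. The left inequality holds because $\pi$ preserves the lengths of walks. For the right one, let $P$ be a shortest path from $v$ to $x$ of length at most $R$. If $P$ avoids $Z$, it lifts to a path from $v^\circ$ to the preimage of $x$, which is in $Q$. Otherwise, its prefix up to the first vertex of $Z$ lifts to a path from $v^\circ$ to a vertex of a segment whose head $a$ is in $Q$. Then
$$\operatorname{dist}_{G^\circ}(v^\circ,a)+c(a,x)\le\operatorname{dist}(v,x)+2\lambda.$$
Since $G^\circ$ is $K_5$-minor-free, Lemma 3.2 gives $|Y|=O((gkq^2)^4)$. ∎

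## 4 A random hierarchy of clusters

Fix $R$ and $q$, and let $G$ be a $K_h$-minor-free network. For a sufficiently large constant $c$, which controls the failure probability, put
$$\ell=\lceil\log n\rceil,\qquad J=c\ell^2,\qquad L=10J,\qquad b=3\kappa(1+\ell),\qquad T=384\,b^2Lq.$$
All calls of type (c) use $\eta=1/(4Lq)$. Thus estimates never fall below true distances, and **distances of at most $4LR$ are overestimated by at most $\lambda$**.

### 4.1 Construction

We build partitions $\mathcal C_0,\dots,\mathcal C_J$ of $V(G)$ into connected sets, called *clusters*, starting from $\mathcal C_0=\{V(G)\}$. Singleton clusters are left unchanged. At level $i\in\{0,\dots,J-1\}$, all other clusters $C\in\mathcal C_i$ are refined simultaneously, in two steps.

Initially all vertices of $C$ are *alive*. The *residual graph* is the subgraph induced by the vertices of $C$ that are currently alive. Dead vertices continue to take part in communication.

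*Step 1: sampling paths.* Repeat the following $T$ times.

1. Choose $(x,y)\in C\times C$ uniformly at random. If both vertices are alive, run call (c) from $x$ in the residual graph. End the iteration unless both are alive and $\operatorname{est}(y)\le3LR$.
2. Let $P$ be the computed path from $x$ to $y$. The heads of its $\lambda$-segments become *hubs of $C$*. There are at most $3Lq+1$ of them.
3. For each new hub $w$, run call (c) from $w$ in the whole graph $G[C]$. Every $v\in C$ records $w$ together with its estimate, and dies if the estimate is at most $3\lambda$.

*Step 2: a random cut.* Choose $j\in[\ell]$ uniformly, and put every alive vertex into a set $S$ independently with probability $2^{-j}$. Run call (c) from $S$ in the residual graph. Then choose $t\in[L]$ uniformly, and remove from the residual graph all edges between
$$\{v:\operatorname{est}(v)\le tR\}\qquad\text{and}\qquad\{v:\operatorname{est}(v)>tR\}.$$
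The resulting components become clusters of $\mathcal C_{i+1}$, and every dead vertex becomes a singleton cluster. An alive vertex $u$ is *endangered* if $|\operatorname{est}(u)-tR|\le2R$.

A vertex is *safe* if it is not endangered at any level. Every vertex knows whether it is safe. Let $C_i(u)$ be the cluster of $\mathcal C_i$ containing $u$, and let $H_i(u)$ be the set of hubs of $C_0(u),\dots,C_i(u)$. This set depends only on $C_i(u)$, and its size is at most
$$k:=JT(3Lq+1)=\widetilde O_h(q^2).$$
The whole construction uses $O(k)$ calls.

### 4.2 Analysis

We first show that the hubs capture all short paths leaving the cluster of a safe vertex.

**Lemma 4.1.** *Every vertex is safe with probability at least $1/2$. Moreover, let $u$ be safe, let $v\notin C_{i+1}(u)$, and suppose $\operatorname{dist}(u,v)\le R$. Then there are $i'\le i$ and a hub $w$ of $C=C_{i'}(u)$ such that $v\in C$ and*
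$$\operatorname{dist}_{G[C]}(u,w)+\operatorname{dist}_{G[C]}(w,v)\le\operatorname{dist}(u,v)+6\lambda.$$

*Proof.* At each level, at most five values of $t$ endanger a given vertex, and $t$ is chosen independently of the estimates. The probability of ever being endangered is thus at most $5J/L=1/2$.

Suppose that two vertices at residual distance at most $R$ lie on different sides of the cut. One of them has estimate at most $tR$. Then the other has estimate at most $tR+R+\lambda\le tR+2R$. Symmetrically, the first has estimate greater than $tR-2R$. So both are endangered. Consequently, all vertices within residual distance $R$ of an alive safe vertex lie on its side of the cut.

Now let $P$ be a shortest path from $u$ to $v$, and let $i'\le i$ be the last level with $P\subseteq C_{i'}(u)=:C$. If all vertices of $P$ survived Step 1 at this level, then the previous paragraph would give $P\subseteq C_{i'+1}(u)$. Hence some vertex of $P$ dies, so it is within distance $3\lambda$ in $G[C]$ of a hub $w$ of $C$. The inequality follows. ∎

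Next, we show that the clusters shrink. Call an ordered pair of vertices of $C$ *close* if both are alive and their residual distance is at most $2LR$. The set of close pairs can only shrink during Step 1.

**Lemma 4.2.** *With probability at least $1/2$, at most $|C|^2/4$ pairs are close at the end of Step 1.*

*Proof.* Consider the blocks of $(G[C],C,3LR)$. By Lemma 3.3, every vertex sees at most $b$ blocks. Call a block *heavy* if more than $|C|/(8b)$ vertices see it, and *light* otherwise. There are at most $8b^2$ heavy blocks, and at most $|C|^2/8$ ordered pairs see a common light block. Divide the heavy blocks into $\lambda$-segments, which we call *pieces*. The number of pieces is at most
$$m:=8b^2\cdot3Lq=T/16.$$

Call an iteration *successful* if the sampled pair is close and sees no common light block.

**Claim 4.3.** *At most $m$ iterations are successful.*

*Proof.* In a successful iteration, the computed path $P$ has length at most $2LR+\lambda\le3LR$. By Lemma 3.3 it meets a block seen by both its endpoints, and this block must be heavy. So $P$ meets a piece, at a vertex that is still alive. All vertices of this piece are within distance $2\lambda$ in $G[C]$ of one of the new hubs, so their estimates are at most $3\lambda$. Thus the piece has an alive vertex before the iteration and none after it. This happens at most once for each piece. ∎

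An iteration that starts with more than $|C|^2/4$ close pairs is successful with probability at least $1/8$. By Claim 4.3, the expected number of such iterations is at most $8m=T/2$. If more than $|C|^2/4$ pairs are close at the end, then all $T$ iterations were of this kind. Markov's inequality finishes the proof. ∎

**Lemma 4.4.** *If distinct vertices $x,y\in C$ are not close at the end of Step 1, then Step 2 puts them in different clusters with probability at least $1/(64\ell)$.*

*Proof.* This is clear if one of them is dead. Otherwise, let $B_x(t)$ and $B_y(t)$ be the residual balls of radius $tR$ around them. These balls are disjoint for $t\le L$. Put $n_t=|B_x(t)|+|B_y(t)|$. Since $2\le n_t\le n$, the inequality $n_t>2n_{t-1}$ holds for at most $\ell\le L/2$ values of $t\in[L]$. So with probability at least $1/2$, the chosen $t$ satisfies $n_t\le2n_{t-1}$. Fix such a $t$. By symmetry, assume $|B_x(t-1)|\ge n_t/4$.

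With probability $1/\ell$ we have $j=\lceil\log n_t\rceil$. Put $p=2^{-j}$, so that $1/(2n_t)\le p\le1/n_t$. The probability that $S$ contains exactly one vertex of $B_x(t)\cup B_y(t)$, and that this vertex lies in $B_x(t-1)$, is at least
$$\frac{n_t}{4}\cdot p\,(1-p)^{n_t-1}\ge\frac18\cdot\frac14.$$
In this event, $\operatorname{est}(x)\le(t-1)R+\lambda\le tR<\operatorname{est}(y)$, so $x$ and $y$ are separated. ∎

**Corollary 4.5.** *With high probability, all clusters of $\mathcal C_J$ are singletons.*

*Proof.* Let $\Phi_i$ count the ordered pairs of distinct vertices that share a cluster of $\mathcal C_i$. A nonsingleton cluster $C$ contributes at least $|C|^2/2$ pairs. By Lemma 4.2, with probability at least $1/2$, at least half of them are not close after Step 1. Lemma 4.4 then gives
$$\mathbb E[\Phi_{i+1}]\le\Big(1-\frac1{256\ell}\Big)\mathbb E[\Phi_i].$$
Hence $\mathbb E[\Phi_J]\le n^2e^{-c\ell/256}$, and Markov's inequality applies. ∎

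## 5 Computing the distances: proof of Theorems 1.2 and 1.5

We first treat a single scale. Let $\Pi\ge1$ be an upper bound on the size of an $X$-diverse set in $G$, over all $X$ with $|X|\le k$. The algorithm does not need to know $\Pi$.

**Lemma 5.1.** *With high probability, $\widetilde O_h(q^4+q^2\Pi)$ calls suffice for every vertex $u$ to learn a multiset $\{e(u,v):v\ne u\}$, given as a list of values with multiplicities, such that*
$$\operatorname{dist}^R(u,v)\le e(u,v)\le\operatorname{dist}^R(u,v)+44\lambda\qquad\text{for all }v\neq u.$$

*Proof.* Build $N=c\ell$ independent hierarchies. By Lemma 4.1 and Corollary 4.5, we may assume that every vertex is safe in at least one of them and that all of them end in singletons.

*Step 1: labels.* The *label* of a vertex consists of the at most $Nk$ hubs and estimates that it recorded in all the hierarchies. For $u\ne v$, let $\delta(u,v)$ be the minimum of $R$ and of all sums of an estimate of $u$ and an estimate of $v$ for a common hub. Put $\delta(u,u)=0$. The value $\delta(u,v)$ can be computed from the two labels, and
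$$\operatorname{dist}^R(u,v)\le\delta(u,v)\le\operatorname{dist}^R(u,v)+8\lambda.\tag{3}$$
The left inequality holds because estimates are lengths of paths in $G$. The right one is trivial if $\operatorname{dist}(u,v)>R$. Otherwise, apply Lemma 4.1 with $i=J-1$ in a hierarchy where $u$ is safe. The hub causes an error of at most $6\lambda$, and each of the two estimates adds at most $\lambda$.

In every hierarchy, let each hub broadcast its label within the cluster in which it was created. This takes $O(N^2k^2)=\widetilde O_h(q^4)$ calls. Afterwards every vertex $v$ knows $\delta(v,w)$ for all $w\in H_i(v)$, at every level $i$ of every hierarchy.

*Step 2: groups.* We process the hierarchies and their levels one at a time, handling all clusters of a level simultaneously. Let $C\in\mathcal C_i$, and let $H$ be the common set $H_i(v)$ of its vertices. While $C$ contains an ungrouped vertex, do the following.

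1. Select an ungrouped vertex $y$ as a *leader*, and broadcast the vector $(\delta(y,w))_{w\in H}$ within $C$.
2. Form a group $\Gamma_y$ from all ungrouped $v\in C$ with $|\delta(v,w)-\delta(y,w)|\le11\lambda$ for every $w\in H$.
3. By aggregation over $\mathcal C_i$ and over $\mathcal C_{i+1}$, let every $u\in C$ learn $|\Gamma_y|$ and $|\Gamma_y\cap C_{i+1}(u)|$.

One iteration takes $O(k)$ calls, including a global test for termination. The vectors of two leaders of $C$ differ by more than $11\lambda$ in some coordinate. By (3), the leaders form an $H$-diverse set in $G$. Hence there are at most $\Pi$ iterations per level, and Step 2 uses $O(NJk\Pi)=\widetilde O_h(q^2\Pi)$ calls in total.

*Step 3: output.* Each vertex $u$ chooses a hierarchy in which it is safe. For a level $i$ and a vertex $v\in C_i(u)$, put
$$M_i(u,v)=\min\Big\{R,\ \min_{w\in H_i(u)}\big(\delta(u,w)+\delta(v,w)\big)\Big\}.$$
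For every level $i$ and every leader $y$ of $C_i(u)$, the vertex $u$ outputs the value $M_i(u,y)+11\lambda$ with multiplicity $|\Gamma_y\setminus C_{i+1}(u)|$. It knows both numbers from Step 2.

Every $v\ne u$ belongs to $C_i(u)\setminus C_{i+1}(u)$ for exactly one $i$, and to exactly one group $\Gamma_y$ at that level. So $v$ is counted once, with the value $e(u,v):=M_i(u,y)+11\lambda$. We claim that
$$\operatorname{dist}^R(u,v)\le M_i(u,v)\le\operatorname{dist}^R(u,v)+22\lambda.$$
The left inequality follows from (3) and the triangle inequality for $\operatorname{dist}^R$. The right one is trivial if $\operatorname{dist}(u,v)>R$. Otherwise it follows from Lemma 4.1 and two applications of (3). Finally, $v\in\Gamma_y$ implies $|M_i(u,y)-M_i(u,v)|\le11\lambda$, which gives the required bounds on $e(u,v)$. ∎

*Proof of Theorems 1.2 and 1.5.* We may assume $\varepsilon\ge1/(2nW)$, since at that precision rounding down already gives exact distances. Put $q=\lceil176/\varepsilon\rceil$, and apply Lemma 5.1 for $R=1,2,4,\dots$, up to the first power of two that is at least $2nW$.

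Fix $u$ and $i\in[n-1]$, and write $d=d_i(u)$. Let $e_R$ be the $i$-th smallest value obtained by $u$ at scale $R$. Sorting preserves the bounds of Lemma 5.1, so
$$\min\{d,R\}\le e_R\le\min\{d,R\}+44R/q.$$
Take the smallest scale $R$ with $e_R<R$. It exists because the largest scale qualifies, and $R>1$ because $d\ge1$. Then $d<R$, and hence $d\le e_R\le d+44R/q$. At the preceding scale we have
$$R/2\le e_{R/2}\le d+22R/q,$$
so $d\ge R/4$. Therefore $e_R\le(1+176/q)\,d\le(1+\varepsilon)d$, and $u$ sets $\hat d_i(u)=e_R$.

By Theorem 2.4, the algorithm takes $\widetilde O_h(D\cdot q^{O(1)}\cdot\Pi)$ rounds. Since $k=\widetilde O_h(q^2)$, Theorem 1.6 gives $\Pi=\widetilde O_h(q^{2h+2})$. A graph of Euler genus at most $g$ excludes a clique minor whose size depends only on $g$, so the same algorithm applies to it, with $\Pi=\widetilde O_g(q^{16})$. This proves both approximate statements.

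In an unweighted network, one breadth-first search gives a number $D'$ with $D\le D'\le2D$. Run the algorithm with $\varepsilon=1/(D'+1)$. All errors are then smaller than $1$, so rounding down gives the exact values. ∎

*Proof of Corollary 1.3.* The graph has $O_h(n)$ edges, so every call can be executed sequentially in time $\widetilde O_h(n)$, using Dijkstra's algorithm for (c). The local computations consist of comparing labels and vectors and of sorting and merging lists of values with multiplicities. They take polylogarithmic time per vertex for each value received. ∎

## 6 The lower bound: proof of Theorem 1.4

We reduce from set disjointness, following the framework of [FHW12]. The gadget adapts the example from [KPPS25] of a bounded-treewidth graph with many distance profiles.

Put $s=h-3\ge2$, and let $r\ge2$ be an integer. Let $\mathcal U$ consist of the vectors in $\{0,\dots,r-1\}^s$ whose coordinate sum has the most frequent value. Then
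$$r^{s-1}/s\le|\mathcal U|\le r^{s-1}.$$
For distinct $x,y\in\mathcal U$ we have $\min_i(x_i-y_i)\le-1$, because their sums are equal.

Alice holds $\mathcal X\subseteq\mathcal U$ and Bob holds $\mathcal Y\subseteq\mathcal U$. They construct the following network, in which all connecting paths are internally disjoint.

- Alice has vertices $a_0,a_1,\dots,a_s$ and a vertex $u_x$ for every $x\in\mathcal U$. She joins $u_x$ to $a_0$ by a path of length $r$, and to each $a_i$, $i\in[s]$, by a path of length $2r+x_i$.
- Bob has vertices $b_0,b_1,\dots,b_s$ and a vertex $v_y$ for every $y\in\mathcal U$. He joins $v_y$ to $b_0$ by a path of length $r$, and to each $b_i$, $i\in[s]$, by a path of length $3r-y_i$.
- The only edges between the two sides are $a_ib_i$ for $i\in[s]$.

Call the graph built so far the *core*. Attach to each $u_x$ a pendant path, its *tail*, of length $12r$ if $x\in\mathcal X$ and of length $12r-1$ otherwise. In the latter case also attach a leaf to $u_x$, so that the number of vertices does not depend on the input. Do the same for the vertices $v_y$ and the set $\mathcal Y$.

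**Claim 6.1.** *The network is $K_h$-minor-free.*

*Proof.* Alice's side becomes a tree after deleting $a_1,\dots,a_s$. It therefore has a tree decomposition with bags of size at most $s+2$, all containing these $s$ vertices. The same holds for Bob's side. Join the two decompositions by the path of bags $\{a_1,\dots,a_i,b_i,\dots,b_s\}$, for $i=s,\dots,1$. The treewidth is thus at most $s+1=h-2$, whereas $K_h$ has treewidth $h-1$. ∎

**Claim 6.2.** *The diameter is at least $29r+1$ if $\mathcal X\cap\mathcal Y\ne\emptyset$, and at most $29r$ otherwise.*

*Proof.* For $i\in[s]$, every path from $u_x$ to $a_i$ other than the direct one has length at least $4r$. The same holds for $v_y$ and $b_i$. Every path from $u_x$ to $v_y$ crosses some edge from $a_i$ to $b_i$, so
$$\operatorname{dist}(u_x,v_y)=5r+1+\min_{i\in[s]}(x_i-y_i).$$
Hence the ends of two tails on opposite sides are at distance $29r+1$ if $x=y\in\mathcal X\cap\mathcal Y$. In all other cases, two vertices attached to $u_x$ and $v_y$ are at distance at most $29r$.

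Two non-core vertices on the same side are at distance at most $26r$, through $a_0$ or $b_0$. Every core vertex is within distance $4r$ of $a_0$ or $b_0$, and $\operatorname{dist}(a_0,b_0)\le8r+1$. So the core has diameter at most $16r+1$, and a core vertex is within distance $28r+1\le29r$ of every vertex. ∎

The network has $D=\Theta(r)$ and $n=O_h(r^s)$. Alice and Bob can simulate one round by exchanging $O(s\log n)$ bits. Set disjointness on $\mathcal U$ requires $\Omega(|\mathcal U|)$ bits, even for randomized protocols [KS92]. By Claim 6.2, computing the diameter takes
$$\Omega\left(\frac{|\mathcal U|}{s\log n}\right)=\Omega_h\left(\frac{D^{h-4}}{\log D}\right)$$
rounds.

For the second statement, replace every connecting path and every tail by a single edge of the same length. Distances between the remaining vertices do not change, and the hop diameter becomes $O(1)$. With $r=\lfloor1/(30\varepsilon)\rfloor$, a $(1+\varepsilon)$-approximation distinguishes $29r$ from $29r+1$. The same simulation gives a lower bound of $\Omega_h(\varepsilon^{-(h-4)}/\log\frac1\varepsilon)$ rounds. ∎
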